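\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\oM}{\overline{M}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Free resolutions for Linial arrangements]
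{Free resolutions for Linial arrangements of simply-laced root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic polynomial of the deformed Weyl arrangement
$\A_\Phi^{[1-k,n+k]}$ satisfies an $h$-shift formula and a functional
equation. Abe, Faenzi and Vall\`es conjectured that both symmetries hold for
the graded Betti numbers of the module of logarithmic vector fields. We prove
this for every simply-laced root system, every $k\geq0$ and $n\leq3$, by
determining the restriction of the module to the hyperplane at infinity.

In the same range we decide their conjectural formula for the projective
dimension. It holds except for $\Phi=E_8$ and $n=3$, where it fails for
every $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Logarithmic vector fields}

Let $V=\bC^\ell$, $S=\bC[V]$ and $R=S[z]$. For a finite set $\A$ of affine
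hyperplanes in $V$, let $D_0(\A)$ be the $R$-module of polynomial vector fields
on $V\times\bC$ which annihilate $z$ and are tangent to the cone over $\A$. It
is graded by the degree of the coefficients. When it is free, the degrees of a
basis are the roots of the characteristic polynomial $\chi(\A,t)$ \cite{ot}.

Let $\Phi$ be an irreducible root system of rank $\ell$ and Coxeter number $h$.
The arrangement $\A_\Phi^{[a,b]}$ consists of the hyperplanes $\alpha=j$ with
$\alpha\in\Phi^+$, $j\in\bZ$ and $a\leq j\leq b$. Yoshinaga \cite{y-wor} proved
the identities
\begin{equation}\label{eq:chi}
\begin{split}
\chi(\A_\Phi^{[1-k,n+k]},t)&=\chi(\A_\Phi^{[1,n]},t-kh),\\
\chi(\A_\Phi^{[1,n]},nh-t)&=(-1)^\ell\chi(\A_\Phi^{[1,n]},t)
\end{split}
\end{equation}
for the Linial arrangement $\A_\Phi^{[1,n]}$ and its shifts. The accompanying
``Riemann hypothesis'' of Postnikov and Stanley is now also known
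\cite{ps,ath,tam}.

For $n=0$, the Shi arrangement, \eqref{eq:chi} is explained by freeness
\cite{y-char}. For $n\geq1$ the module
\[
D^{n,k}=D_0(\A_\Phi^{[1-k,n+k]})
\]
is in general not free, and Yoshinaga \cite{y-sur} asked whether it still
accounts for \eqref{eq:chi}. Abe, Faenzi and Vall\`es showed that one cannot
expect isomorphisms of modules. Instead they conjectured the following for
$k\geq1$ \cite[Conjecture 1]{afv}.
\begin{itemize}
\item[(a)] The graded Betti numbers of $D^{n,k}(kh)$ are independent of $k$.
\item[(b)] The modules $D^{n,k}((n+k)h)$ and $(D^{n,k})^*(-kh)$ have the same
graded Betti numbers.
\item[(c)] $\pd D^{n,k}=\min(\ell-1,n)$.
\end{itemize}
They proved this for $A_2$. Abe and Faenzi \cite{af} found the resolution for
$B_2$, and for $A_3$ with $n=1$. They also proved (c) for all simply-laced
$\Phi$ when $n=1$.

\subsection{Main results}

From now on $\Phi$ is simply-laced. Let $t_1,t_2,t_3,t_4$ be the numbers of its
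parabolic subsystems of types $A_1,A_2,A_3,D_4$ (Table \ref{tab}).

\begin{theorem}\label{thm:main}
Let $n\in\{1,2,3\}$ and $k\geq0$. Let $E$ be either $D^{n,k}((n+k)h)$ or
$(D^{n,k})^*(-kh)$, and put $\beta_{i,j}=\dim\Tor_i^R(E,\bC)_j$.
\begin{itemize}
\item[(i)] The numbers $\beta_{i,j}$ depend only on $\Phi$ and $n$. In
particular \textup{(a)} and \textup{(b)} hold, and they extend to $k=0$.
\item[(ii)] For $n=1$ and $n=2$ the minimal free resolution of $E$ is linear:
\[
\begin{gathered}
0\to R^{t_1-\ell}\to R(1)^{t_1}\to E\to0,\\
0\to R^{t_2-t_1+\ell}\to R(1)^{2t_2}\to R(2)^{t_1+t_2}\to E\to0.
\end{gathered}
\]
\item[(iii)] For $n=3$, all Betti numbers vanish except possibly
\[
\beta_{i,i-4}=\lambda_i\quad(0\leq i\leq4),\qquad
\beta_{i,i-3}=\gamma_i-\tbinom4{i+1}t_4+\lambda_{i+1}\quad(0\leq i\leq3).
\]
Here $(\gamma_0,\dots,\gamma_3)=(t_1+2t_2+t_3,\ 3t_2+3t_3,\ 3t_3,\
t_3-t_2+t_1-\ell)$, and $\lambda_i$ is the nullity of the linear map
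$\delta^4_i$ of \eqref{eq:delta}, which depends only on $\Phi$.
\item[(iv)] We have $\pd E=\min(\ell-1,n)$ unless $\Phi=E_8$ and $n=3$. In that
case $\pd E=4$, so \textup{(c)} is false for every $k$.
\end{itemize}
\end{theorem}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
$\Phi$&$t_1$&$t_2$&$t_3$&$t_4$\\ \hline\hline
$A_\ell$&$\binom{\ell+1}2$&$\binom{\ell+1}3$&$\binom{\ell+1}4$&$0$\\
$D_\ell$&$2\binom\ell2$&$4\binom\ell3$&$8\binom\ell4+\binom\ell3$&$\binom\ell4$\\
$E_6$&$36$&$120$&$270$&$45$\\
$E_7$&$63$&$336$&$1260$&$315$\\
$E_8$&$120$&$1120$&$7560$&$3150$
\end{tabular}
\medskip
\caption{Numbers of parabolic subsystems.}
\label{tab}
\end{table}

The substance of the theorem lies in the cases $n=2,3$ of types $D$ and $E$.
Type $A$ and $n=1$ are included because the inductions pass through them. We do
not prove (a) and (b) in general: nothing is claimed for $n\geq4$ or for root
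systems with two root lengths.

\subsection{Outline of the proof}

The Betti numbers of $E$ are those of $E/zE$, which embeds in the module of a
Coxeter multiarrangement. Our key result (Theorem \ref{thm:image}) identifies
the image. Each subsystem of type $A_r$ with $r\leq n$ contributes one field
together with its derivatives of order at most $n-r$. For $n=3$, each subsystem
of type $D_4$ contributes one more field, of lower degree. The type $A$ part
has a linear resolution, and the $D_4$ fields are attached to it in a way that
does not involve $k$. Only in $E_8$ do they produce a fourth syzygy.

In types $A$ and $D$ we lift these generators from infinity. The lifts start in
free arrangements and are moved by Demazure--Lusztig operators. Such corrected
reflections were used for Shi arrangements by Suyama \cite{suy}, and are
implicit in \cite{at-srb}. Type $E$ then follows by the cohomological argument
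that underlies the freeness criterion of \cite{y-char}.

Known results are collected in \S\ref{sec:back}. In \S\ref{sec:blocks} we
introduce the generators and find the exceptional syzygy. In
\S\ref{sec:infinity} we compute the Betti numbers of the module they generate,
and in \S\ref{sec:linial} we show that this module is $E/zE$.

\section{Background}\label{sec:back}

We normalize $(\alpha,\alpha)=2$ and identify $V$ with $V^*$. Thus vector
fields and $1$-forms are both rational $V$-valued functions, which we call
\emph{fields}. Relative to a root $\alpha$, a field $\theta$ has a \emph{normal
component} $\theta_\alpha=(\alpha,\theta)$ and a \emph{tangential component},
its projection to $\alpha^\perp$. We write $W$ for the Weyl group, $\fm$ for
the homogeneous maximal ideal of $S$, and $\Tor_i(X)=\Tor_i^S(X,\bC)$.

\subsection{Modules defined by windows}

For $a,b\in\bZ$ put
\[
f_{a,b}(u)=\prod_{j=a}^b(u-jz)\ \text{ if }b\geq a-1,\qquad
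f_{a,b}(u)=\prod_{j=b+1}^{a-1}(u-jz)^{-1}\ \text{ otherwise}.
\]
Assign to each $\alpha\in\Phi^+$ a pair of integers $[a,b]$, called its
\emph{window}, and set $f_\alpha=f_{a,b}(\alpha)$. Let $M(f)$ consist of the
fields $\theta$ on $V\times\bC$ satisfying two conditions. First, all poles lie
on hyperplanes $\alpha=jz$ ($\alpha\in\Phi^+$, $j\in\bZ$). Second, along
$\alpha=jz$ neither $\theta_\alpha/f_\alpha$ nor the tangential component has a
pole. This is a reflexive graded $R$-module with dual $M(1/f)$. It shrinks when
some $a$ decreases or some $b$ increases. If all windows are true intervals, it
is $D_0$ of the corresponding arrangement.

For $m:\Phi^+\to\bZ$, define the $S$-module $P(m)$ of fields on $V$ in the same
way, with the hyperplanes $\alpha=0$ and with $\alpha^{m(\alpha)}$ in place of
$f_\alpha$. The restriction $\theta\mapsto\bar\theta=\theta|_{z=0}$ identifies
$M(f)/zM(f)$ with a submodule $\oM(f)$ of $P(\deg f)$.

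Let $\fp\subset S$ be a prime, and let $\Psi_i$ be the irreducible components
of the parabolic subsystem $\Psi=\Phi\cap\fp$. For $X=P(m)$ and $X=\oM(f)$, the
definitions give
\begin{equation}\label{eq:loc}
X_\fp=(S_\fp\otimes\Psi^\perp)\oplus\bigoplus_iS_\fp\cdot X(\Psi_i),
\end{equation}
where $X(\Psi_i)$ is the corresponding module for $\Psi_i$.

Throughout the paper we fix $n\in\{1,2,3\}$ and an integer $\kappa$ with
$\kappa\geq n$ or $\kappa\leq0$. Let $M$ be the module all of whose windows are
$[n+1-\kappa,\kappa]$. Then
\[
M=D^{n,k}\ \text{ for }\kappa=n+k,\qquad M=(D^{n,k})^*\ \text{ for }\kappa=-k,
\]
and $E=M(\kappa h)$ in both cases. The \emph{reduced degree} of a homogeneous
field is its degree minus $\kappa h$. Modules of fields are graded by reduced
degree from now on.

\subsection{Coxeter multiarrangements}

For $B\subset\Phi^+$, the module $P(-1_B)$ consists of the logarithmic
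$1$-forms of the central arrangement defined by $B$. Put
$\Omega_B=P(2\kappa-1_B)$.

\begin{theorem}[Abe and Yoshinaga \cite{ay-quasi}]\label{thm:ay}
There is a $W$-equivariant $\bC(V)$-linear automorphism $\phi$ of the space of
fields, homogeneous of degree $\kappa h$, such that $\phi P(-1_B)=\Omega_B$ for
every $B\subset\Phi^+$.
\end{theorem}

To be precise, \cite[\S\S3--4]{ay-quasi} constructs for each $j\in\bZ$ an
equivariant map carrying every $P(1_B)$ onto $P(2j+1_B)$. We take its inverse
transpose for $j=-\kappa$. In particular $P(2j)$ is generated in degree $jh$.

The module $\Omega_{\Phi^+}$ is free. Let $\zeta$ be its generator of lowest
reduced degree $1-h$. It is $W$-invariant.

\begin{lemma}\label{lem:zeta}
For each root $\alpha$, the function $\zeta_\alpha$ has order exactly
$2\kappa-1$ along $\alpha=0$. If $\ell\geq2$, the tangential component of
$\zeta$ does not vanish along $\alpha=0$. Moreover $\partial_v\zeta\neq0$ for
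every nonzero $v\in V$.
\end{lemma}

\begin{proof}
All roots are conjugate. If the first assertion failed, $\zeta$ would lie in
$P(2\kappa)$. If the second failed, $\zeta/\prod_{\alpha>0}\alpha$ would lie in
$P(2\kappa-2)$. In both cases the degree is too small. Finally,
$v\mapsto\partial_v\zeta$ is equivariant, and it is nonzero because
$\deg\zeta=(\kappa-1)h+1\neq0$.
\end{proof}

\subsection{Free modules attached to a point}

For a real point $p\in V$, let $\Phi_p=\{\alpha\mid\alpha(p)\in\bZ\}$, and let
$F(p)$ be the module with windows
$[\lfloor\alpha(p)\rfloor+1-\kappa,\ \lceil\alpha(p)\rceil-1+\kappa]$.

\begin{proposition}\label{prop:seed}
Restriction maps $F(p)$ onto $\Omega_{\Phi_p^+}$.
\end{proposition}

\begin{proof}
If $\kappa\geq1$, then $F(p)=D_0(\A)$, where $\A$ consists of the hyperplanes
$\alpha=j$ with $|j-\alpha(p)|<\kappa$. If $\kappa\leq0$, then
$F(p)=D_0(\A)^*$, where the condition is $|j-\alpha(p)|\leq-\kappa$. The
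Ziegler restriction of the cone over $\A$ to $z=0$ is free by Theorem
\ref{thm:ay}, since $\Phi_p$ is a root system.

The localizations of the cone at flats of codimension three in $z=0$ are the
analogous cones for $A_1\times A_1$ and $A_2$. The former are free. For $A_2$,
the extended affine Weyl group moves $p$ into a face of the fundamental alcove
whose closure contains $0$. The arrangement is then central (if $\kappa=0$) or
ideal-Shi, hence free \cite{at-ideal}. By \cite[Theorem 4.1]{ay-free}, these
two properties imply that $D_0(\A)$ is free. A basis then restricts to a basis
of the Ziegler restriction \cite{zie}, and the dual basis restricts to the dual
basis.
\end{proof}

\subsection{Saturation}

Let $\ell\geq2$, and let $X$ be a finitely generated graded $S$-module of
fields. Put $X^\sat=\bigcap_{\fp\neq\fm}X_\fp$. Then $X^\sat/X=H^1_\fm(X)$, and
self-duality of the Koszul complex gives
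\begin{equation}\label{eq:socle}
\operatorname{Socle}(X^\sat/X)_j\simeq\Tor_{\ell-1}(X)_{j+\ell}.
\end{equation}
The top degree of $X^\sat/X$ is that of its socle. In particular $X=X^\sat$ if
$\pd X\leq\ell-2$.

\section{Blocks}\label{sec:blocks}

\subsection{Definition and basic properties}

\begin{definition}
A \emph{block} of rank $r\in\{1,2,3\}$ is the set of positive roots of a
parabolic subsystem of type $A_r$. A block of rank $4$ is the set of positive
roots of a subsystem of type $D_4$, with its central simple root $\sigma$
removed. We write $\spn L$ for the span of a block $L$, and $I_L\subset S$ for
the ideal it generates.
\end{definition}

Distinct blocks have distinct spans. The arrangement of a block is free, with
exponents $(1,\dots,r)$ for $r\leq3$ and $(1,3,3,4)$ for $r=4$. So on $\spn L$
it has a logarithmic form of degree $-r$, unique up to a scalar. Let
$\omega_L\in\Omega_L$ be its image under $\phi$. For $\kappa=0$ and
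$L=\{x_a-x_b\mid0\leq a<b\leq r\}$ we take
\begin{equation}\label{eq:omega}
\omega_L=\sum_a\frac{dx_a}{\prod_{b\neq a}(x_a-x_b)},\qquad
(x_a-x_b)\omega_L=\omega_{L\setminus b}-\omega_{L\setminus a},
\end{equation}
where $L\setminus a$ means that the index $a$ is omitted. For $\kappa=0$ and
$r=4$, the form $\omega_L$ is $\sigma$ times the invariant form $\zeta$ of the
subsystem $D_4$.

Let $\Psi=\Phi\cap\spn L$ have Coxeter number $h_\Psi$. For a field $\theta$ on
$V$, define $\ord_L\theta$ as the order along $L^\perp$ of the projection of
$\theta$ to $\spn L$, minus $\kappa h_\Psi$. Differentiation lowers $\ord_L$ by
at most one.

\begin{lemma}\label{lem:block}
Let $L$ be a block of rank $r$.
\begin{itemize}
\item[(1)] The module $\Omega_L$ is generated by $\Omega_\emptyset$ and the
$\omega_{L'}$ with $L'\subset L$. Moreover
$I_L\omega_L\subset\Omega_\emptyset+\sum_{L'\subsetneq L}S\omega_{L'}$.
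\item[(2)] For a prime $\fp$, the module $(\Omega_L)_\fp$ is generated by
$\Omega_\emptyset$ and the $\omega_{L'}$ with $L'\subset L\cap\fp$.
\item[(3)] For any block $L'$, we have $\ord_L\geq-\rk(L'\cap\spn L)$ on
$\Omega_{L'}$. Moreover $\ord_L\omega_L=-r$, and the corresponding initial form
is a nonzero function on $L^\perp$ times the field $\omega_L$ of the root
system $\Psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (1) implies (2), because $I_{L'}$ becomes the unit ideal when
$L'\not\subset\fp$. Applying (2) and \eqref{eq:loc} with $\fp=I_L$ gives the
inequality in (3). Among the generators in (1), only $\omega_L$ can then
involve the lowest basis element of $\Omega_L(\Psi)$ with a unit coefficient,
so it must do so. This gives the rest of (3).

To prove (1) we may assume $\kappa=0$ and $V=\spn L$. For $r\leq3$ use
\eqref{eq:omega}; the forms of a maximal chain of blocks are a basis by Saito's
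criterion. Let $r=4$. The basis element of degree $-1$ can be taken to be
$d\alpha/\alpha$, since this form pairs to $1$ with the Euler field. The part
of degree $-3$ has dimension $4+2=6$. The block $L$ contains six blocks of rank
$3$, whose forms are independent by (3) for rank $3$. So they span that part.
\end{proof}

Put $N_{-1}=0$ and $N_r=\Omega_\emptyset+\sum_{\rk L\leq r}\Omega_L$ for
$0\leq r\leq4$. We shall use the following remark several times.
\begin{quote}
$(*)$ A homomorphism defined on $\bigoplus_L(S/I_L)^{m_L}$ is injective if it
is injective on each summand $(S/I_L)^{m_L}$.
\end{quote}
Indeed, a nonzero kernel contains an element whose annihilator is some $I_L$,
and a nonzero multiple of this element lies in the summand of $L$. By $(*)$ and
Lemma \ref{lem:block},
\begin{equation}\label{eq:N}
N_r/N_{r-1}\simeq\bigoplus_{\rk L=r}(S/I_L)(r)\qquad(1\leq r\leq4).
\end{equation}
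The space $\Tor_i((S/I_L)(r))=\Lambda^i\spn L$ lies in degree $i-r\leq0$. For
$r\geq2$, the connecting homomorphisms of the extension $N_r/N_{r-2}$ are
therefore linear maps
\begin{equation}\label{eq:delta}
\delta^r_i:\bigoplus_{\rk L=r}\Lambda^i\spn L\longrightarrow
\bigoplus_{\rk L'=r-1}\Lambda^{i-1}\spn{L'}.
\end{equation}
For $r=1$ we get a map $\delta^1_1$ to $\Tor_0(N_0)$. By Theorem \ref{thm:ay},
these maps do not depend on $\kappa$. Put $\lambda_i=\dim\ker\delta^4_i$.

The maps $\delta=\delta^r_r$ form a complex, closely related to the relation
complexes of \cite{bt,dip}. Its terms have bases
$[L]=\mathrm{vol}_{\spn L}\otimes\omega_L$.

\begin{lemma}\label{lem:boundary}
Let $L$ have rank $r\in\{3,4\}$. For $i\geq1$, the map $\delta^r_i$ is
injective on $\Lambda^i\spn L$. The coefficient of $[L']$ in $\delta[L]$ is
nonzero if and only if $L'\subset L$.
\end{lemma}

\begin{proof}
Take $\kappa=0$ and form the filtration $N_\bullet$ using only the blocks
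inside $L$. Its top term $\Omega_L$ is free, and $\Tor_{i-1}(N_{r-2})$ vanishes
in degree $i-r$. This gives injectivity. The second assertion follows because
the symmetry group of the arrangement of $L$ is transitive on the blocks of
rank $r-1$ in $L$. For $r=4$, write $2\sigma=\beta_1+\dots+\beta_4$ with
orthogonal roots $\beta_a$. The six subsystems in question are generated by
\begin{equation}\label{eq:six}
\beta_a,\ \beta_b,\ \beta_c-\sigma,\ \beta_d-\sigma
\qquad(\{a,b,c,d\}=\{1,2,3,4\}),
\end{equation}
and one can permute the $\beta_a$.
\end{proof}

\subsection{Relations among blocks of rank four}

\begin{proposition}\label{prop:lambda}
We have $\lambda_4\neq0$ if and only if $\Phi=E_8$.
\end{proposition}

\begin{proof}
In type $A$ there are no blocks of rank $4$. In type $D$, a block of rank $4$
is determined by its four coordinates. It contains a block of rank $3$ which
involves all four, and so lies in no other block of rank $4$. Hence
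$\lambda_4=0$. The case $E_6$ follows from the case $E_7$.

\emph{Type $E_7$.} Fix a generic dominant vector $\rho$. Suppose that
$\sum c_L[L]$ is a nonzero cycle, and choose $L$ with $c_L\neq0$ for which the
projection of $\rho$ to $\spn L$ is shortest. The roots outside $\spn L$ are
$\pm2n_1,\pm2n_2,\pm2n_3$, where the $n_i$ form an orthogonal basis of
$L^\perp$, and $u\pm n_j\pm n_m$. Here $\{i,j,m\}=\{1,2,3\}$, and $u$ runs over
the weights of the $i$-th $8$-dimensional representation of $D_4$. So for each
$i$ we obtain a subsystem $D_6$, with orthonormal basis formed by four of these
weights and $n_j\pm n_m$. A coordinate subsystem $D_3$ of this $D_6$ lies in
exactly three subsystems $D_4$ of $E_7$ (as $12t_4/t_3=3$), namely the
coordinate ones.

Index the basis of $D_6$ by decreasing absolute value on $\rho$. The subsystem
$D_3$ on indices $a<b<d$ lies in the block on $\{a,b,c,d\}$ exactly when
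$a<c<d$. Fix $a$ and $d$, and let $s=d-a-1$. The group $\fS_s$ permutes the
intermediate indices. The class of a block of rank $4$ is fixed by the
reflection in its root $\sigma$, since both tensor factors change sign. Hence
this part of $\delta$ is a nonzero multiple of the unsigned incidence matrix of
the complete graph $K_s$. Its kernel is zero for $s\leq3$. For $s=4$, the
support of a nonzero kernel vector contains two perfect matchings.

It follows that $L$ has indices $\{1,4,5,6\}$ or $\{1,3,5,6\}$, by minimality.
Put $s_i=|n_i(\rho)|$, numbered so that $s_1\geq s_2\geq s_3$. Let
$x_1^i>\dots>x_4^i$ be the absolute values of the four coordinates of $\rho$
belonging to $L$ in the $i$-th $D_6$. We have shown that both numbers
$|s_j\pm s_m|$ lie between $x_3^i$ and $x_1^i$, and that the larger exceeds
$x_2^i$. If $a_1,a_2,a_3>0$ are the values on $\rho$ of the outer simple roots
of $D_4$, then
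\[
x_3^i=(a_j+a_m)/2,\qquad x_2^i=x_3^i+\sigma(\rho),\qquad x_1^i=x_2^i+a_i.
\]
Taking $i=1$ gives $2s_2>\sigma(\rho)+a_2+a_3$. Taking $i=3$ gives
$2s_2<\sigma(\rho)+a_3$. This is a contradiction.

\emph{Type $E_8$.} Let $x$ be the fundamental coweight of the node of mark $4$
whose removal from the extended diagram leaves $D_5+A_3$. Put
$\Phi_0=\{\alpha\mid\alpha(x)\in4\bZ\}$. Suppose a subsystem $\Psi$ of type
$D_4$ meets $\Phi_0$ in a single pair $\pm\sigma$. The values at $x$ of its
simple roots, together with $4$ minus the value of its highest root, are
nonnegative integers. Their sum, with the central one counted twice, is $4$,
and at most one is zero. So the central one is zero, and
$\Psi^+\smallsetminus\Phi_0$ is a block.

Choose coordinates in which $\Phi_0=D_5+D_3$ is standard. Let $\Gamma$ be the
set of the $16$ vectors in $\{\pm\frac12\}^5$ with an even number of minus
signs, and let $\tau_1,\dots,\tau_4$ be the analogous vectors in
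$\{\pm\frac12\}^3$. The pairs $(u,\tau_a)$ with $u\in\Gamma$ are roots, and
$\fS_4=W(D_3)$ permutes the $\tau_a$. Join two elements of $\Gamma$ when they
differ in four coordinates. The resulting graph is the $4$-cube with antipodal
vertices joined. It has $40$ edges and $40$ squares. Consider three families of
subsystems.
\begin{itemize}
\item An edge $uu'$ gives subsystems $A_2$, generated by $(u,\tau_a)$ and
$(u',\tau_b)$ with $a\neq b$.
\item A square $u_1u_2u_3u_4$ and $\pi\in\fS_4$ give a subsystem $A_3$,
generated by the roots $(u_a,\tau_{\pi(a)})$, whose sum is zero.
\item For a root $\sigma$ of $D_5$ there are four $u_a\in\Gamma$ with
$(u_a,\sigma)=1$. For $\pi\in\fS_4$, the roots $\beta_a=(u_a,\tau_{\pi(a)})$
are orthogonal and sum to $2\sigma$. They span a subsystem $D_4$ meeting
$\Phi_0$ in $\pm\sigma$. The root $-\sigma$ gives the same subsystems.
\end{itemize}
Let $C_2,C_3,C_4$ be the $\fS_4$-coinvariants of the spans of the corresponding
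classes $[L]$. The group acts freely on the last two families. In the first,
the stabilizer of $L$ fixes $\spn L$ pointwise. So the dimensions are $40$,
$40$ and $20$. By \eqref{eq:six}, $\delta$ induces a complex
$C_4\to C_3\to C_2$. By Lemma \ref{lem:boundary}, the image of a square
involves exactly its four edges.

Starting from a suitable spanning tree of the $4$-cube, its other $17$ edges
can be added one at a time so that each completes a square (by induction on the
dimension of the cube). After one antipodal edge is added, the same holds for
the other $7$. These $24$ squares have independent images, by triangularity.
Hence the kernel of $C_3\to C_2$ has dimension at most $16$, and $C_4\to C_3$
has a kernel of dimension at least $4$. Since taking coinvariants is exact,
$\lambda_4\geq4$.
\end{proof}

\section{The module at infinity}\label{sec:infinity}

\subsection{Derivatives}

For a module $X$ of fields on $V$, let $\partial^jX$ be the $S$-module
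generated by all derivatives of order at most $j$ of its elements.

\begin{definition}
Put $G^0=N_0$ and $G^m=\sum_{j=0}^{m-1}\partial^jN_{m-j}$ for $1\leq m\leq n$.
Put $\tG=G^n$ if $n\leq2$, and $\tG=G^3+N_4$ if $n=3$.
\end{definition}

By Lemma \ref{lem:block} (2), formula \eqref{eq:loc} holds for $N_r$, $G^m$ and
$\tG$.

\begin{lemma}\label{lem:perp}
Let $L$ be a block of rank $r\leq2$, or let $L=\emptyset$ and $r=0$. If
$v\in L^\perp$, then $\partial_v\Omega_L\subset N_{r+1}$.
\end{lemma}

\begin{proof}
The definitions give $\partial_v\Omega_L\subset\Omega_{\Phi^+}$. This suffices
if $\ell\leq r+1$, since then $\Phi^+$ is a block. Otherwise, induction on
$\ell$ and \eqref{eq:loc} give $\partial_v\Omega_L\subset N_{r+1}^\sat$. By
\eqref{eq:N} and \eqref{eq:socle}, the quotient $N_{r+1}^\sat/N_{r+1}$ lives in
degrees at most $-\ell<-r-1$. But $\partial_v\Omega_L$ lives in degrees at
least $-r-1$.
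\end{proof}

In particular $\partial G^{m-1}\subset G^m$ for all $1\leq m\leq n$.

\begin{proposition}\label{prop:graded}
For $1\leq m\leq n$, the map $g\otimes Q\mapsto g\,Q(\partial)\omega_L$ induces
an isomorphism
\[
\bigoplus_{\rk L\leq m}(S/I_L)(m)\otimes\Sym^{m-\rk L}\spn L\ \simeq\
G^m/G^{m-1}.
\]
For $n=3$ we also have $\tG/G^3\simeq N_4/N_3$.
\end{proposition}

\begin{proof}
Let $r=\rk L$ and $Q\in\Sym^{m-r}V$. For $y\in\spn L$, the fields
$yQ(\partial)\omega_L$ and $Q(\partial)(y\omega_L)$ differ by a derivative of
$\omega_L$ of lower order, and $y\omega_L\in N_{r-1}$. So
$yQ(\partial)\omega_L\in G^{m-1}$, and the map is well defined. The fields
$Q(\partial)\omega_L$ generate $G^m/G^{m-1}$. If $Q$ has a factor in $L^\perp$,
then $Q(\partial)\omega_L\in\partial^{m-r-1}N_{r+1}$ by Lemma \ref{lem:perp}.
Descending induction on $r$ gives surjectivity.

By $(*)$ it remains to check injectivity on the summand of $L$. On $G^{m-1}$ we
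have $\ord_L>-m$. By Lemma \ref{lem:block} (3), it therefore suffices to show
that $Q(\partial)\zeta\neq0$ for the root system $A_r$ and every nonzero $Q$ of
degree $m-r$. If $m-r\leq1$, this is Lemma \ref{lem:zeta}. Otherwise $r=1$ and
$m=3$, and it holds because $(2\kappa-1)(2\kappa-2)\neq0$. The last assertion
follows in the same way, since $\ord_L\geq-3$ on $G^3$.
\end{proof}

\subsection{Betti numbers}

\begin{proposition}\label{prop:betti}
The graded Betti numbers of the $S$-module $\tG$ are those listed in Theorem
\ref{thm:main} \textup{(ii)} and \textup{(iii)}.
\end{proposition}

\begin{proof}
We show by induction on $m$ that $\Tor(G^{m-1})\to\Tor(G^m)$ is zero. This
gives exact sequences
\begin{equation}\label{eq:ses}
0\to\Tor_i(G^m)\to\Tor_i(G^m/G^{m-1})\to\Tor_{i-1}(G^{m-1})\to0.
\end{equation}
By Proposition \ref{prop:graded}, $\Tor_i(G^m)$ then lies in degree $i-m$,
vanishes for $i>m$, and has dimension
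\begin{equation}\label{eq:rec}
\sum_{r=1}^mt_r\binom{m-1}{r-1}\binom ri-\dim\Tor_{i-1}(G^{m-1}).
\end{equation}

Compute $\Tor(X)$ by the Koszul complex $\Lambda^\bullet V^*\otimes X$, whose
differential $\iota$ is contraction with the Euler field. Since
$\partial G^{m-1}\subset G^m$, the operator $d=\sum_idx_i\wedge\partial_i$ maps
the complex of $G^{m-1}$ to that of $G^m$. In reduced degree $j$, Cartan's
formula gives $d\iota+\iota d=\kappa h+j$. By induction only the degrees
$1-m\leq j\leq0$ matter, and there $\kappa h+j\neq0$ unless $\kappa=j=0$. For
$j=0$, the assertion says that the rank of $\delta^m_m$ equals
$\dim\Tor_{m-1}(G^{m-1})$. Both numbers are independent of $\kappa$, so the
case $\kappa=0$ follows from the others.

As $G^0$ is free of rank $\ell$, formula \eqref{eq:rec} gives the numbers in
(ii) for $m=1,2$, and $\dim\Tor_i(G^3)=\gamma_i$. For $n=3$, consider the
connecting map $\Tor_i(\tG/G^3)\to\Tor_{i-1}(G^3)$. Its composite with the
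injection in \eqref{eq:ses} is $\delta^4_i$, because $N_3/N_2$ is a direct
summand of $G^3/G^2$. So its nullity is $\lambda_i$, and (iii) follows.
\end{proof}

Thus $\Tor_i(\tG)$ lies in degrees at most $i-n$. For $\ell\geq2$, formula
\eqref{eq:socle} gives
\begin{equation}\label{eq:sat}
\tG^\sat_j=\tG_j\qquad(j\geq-n).
\end{equation}

\subsection{Orders along the mirrors}

For $\theta\in P(2\kappa-1-j)$ put
$\res^j_\alpha\theta=(\theta_\alpha/\alpha^{2\kappa-1-j})|_{\alpha=0}$. Then
$\res^0_\alpha\omega_L\neq0$ if and only if $\alpha\in L$, and
\begin{equation}\label{eq:res}
\res^{j+1}_\alpha(\partial_v\theta)=(2\kappa-1-j)\,\alpha(v)\res^j_\alpha\theta.
\end{equation}
Put $X_0=N_n$ if $n\leq2$, and $X_0=N_4$ if $n=3$. Put
$X_1=X_0+\partial N_{n-1}$.

\begin{lemma}\label{lem:poles}
We have $\tG\cap P(2\kappa-1-j)=X_j$ for $j=0,1$.
\end{lemma}

\begin{proof}
The inclusions $\supset$ are clear. If $n\leq2$, then $\tG=X_1$. If $n=3$, then
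$\tG/X_1$ is generated by the fields $\partial_\alpha^2\omega_\alpha$, each
annihilated by its root $\alpha$. By \eqref{eq:res},
$\res^2_\beta\partial_\alpha^2\omega_\alpha\neq0$ exactly when $\beta=\alpha$.
This proves the case $j=1$.

For $j=0$ we may assume $n\geq2$. By Lemma \ref{lem:perp}, an element of $X_1$
is congruent modulo $X_0$ to
\[
\sum_{\rk L=2}\partial_{v_L}\omega_L+\sum_\alpha
g_\alpha\partial_\alpha\omega_\alpha\qquad(v_L\in S\otimes\spn L,\ g_\alpha\in S),
\]
where the first sum is absent for $n=2$. Suppose that all $\res^1_\alpha$
vanish on it. For distinct $\alpha,\beta\in L$, formula \eqref{eq:omega} gives
$\res^0_\alpha\omega_L=\pm\beta^{-1}\res^0_\alpha\omega_\alpha$. Different
blocks $L\ni\alpha$ give different poles on $\alpha=0$. Hence
$\alpha(v_L)\in I_L$ for all $\alpha\in L$, and the first sum lies in $G^2$. It
can then be absorbed into the second sum modulo $X_0$. Now the vanishing of
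$\res^1_\alpha$ shows that $\alpha$ divides $g_\alpha$, so the element lies in
$X_0$.
\end{proof}

\section{Linial arrangements}\label{sec:linial}

The aim of this section is the following description of $\oM\simeq M/zM$.

\begin{theorem}\label{thm:image}
$\oM=\tG$.
\end{theorem}

\subsection{Lifting the generators}

A \emph{position} of a block $L$ is a point $x\in\spn L$ with
$\alpha(x)\in\{1,\dots,n\}$ for all $\alpha\in L$. Blocks of rank $4$ occur
only for $n=3$, and for them we use only the position at which $\sigma$ is $0$
and the other simple roots are $1$.

Let $\nu_\alpha$ be the order of a rational function along $\{\alpha=z=0\}$.
Put $f^\circ=f_{1-\kappa,\kappa-1}$, an odd function of degree $2\kappa-1$. A
homogeneous $\theta\in M$ is a \emph{lift of $\omega_L$ at $x$} if
$\bar\theta=\omega_L$ and
\begin{equation}\label{eq:lift}
\nu_\alpha\bigl(\theta_\alpha-f^\circ(\alpha-\alpha(x)z)\res^0_\alpha\bar\theta
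\bigr)\geq2\kappa\qquad\text{for all }\alpha\in\Phi^+.
\end{equation}
Here $\res^0_\alpha\bar\theta$ is extended to $V$ by orthogonal projection.
Only the values $\alpha(x)$ with $\alpha\in L$ enter this condition.

For $\Sigma\subset\Phi^+$, let $M_\Sigma\subset M$ have windows
$[n+1-\kappa,\kappa]$ on $\Sigma$ and $[1-\kappa,\kappa]$ elsewhere.

\begin{lemma}\label{lem:dl}
Let $s$ be the reflection in a simple root $\alpha$, and suppose
$s\Sigma=\Sigma$. Then the operator
$T_s\theta=s\theta+\kappa z(\theta-s\theta)/\alpha$ preserves $M_\Sigma$.
\end{lemma}

\begin{proof}
The conditions for the positive roots other than $\alpha$ are permuted by $s$,
so they are preserved. Since $\alpha\notin\Sigma$, we have
$\theta_\alpha=f^\circ(\alpha)(\alpha-\kappa z)g$, where $g$ has no pole along
any $\alpha=jz$. Then
\[
(T_s\theta)_\alpha=f^\circ(\alpha)(\alpha-\kappa z)
\Bigl(\kappa z\,\frac{g-sg}\alpha-sg\Bigr),
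\]
which has the same form. The tangential component acquires no pole, because a
divided difference is regular along $\alpha=0$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose there is a real point $p\in x+L^\perp$ such that
\begin{equation}\label{eq:p}
-1<\alpha(p)<n+1\qquad\text{for all }\alpha\in\Phi^+.
\end{equation}
Then $\omega_L$ has a lift at $x$.
\end{lemma}

\begin{proof}
After a small perturbation, $\Phi_p=\Phi\cap\spn L$. Write $p=wq$ with $q$
dominant and $w\in W$ of minimal length. Then $L'=w^{-1}L$ is a block. Put
$\Sigma_0=\{\alpha\mid\alpha(q)\geq1\}$, which contains $L'$.

If $\rk L\leq3$, use Proposition \ref{prop:seed} to choose a homogeneous
$\theta\in F(q)$ with $\bar\theta=\omega_{L'}$. If $\rk L=4$ and $\sigma$ is
the root missing from $L'$, lift $\omega_{L'}/\sigma$ to $F(q)$ and multiply by
$\sigma-\kappa z$. Comparing windows, we see that $\theta\in M_{\Sigma_0}$ and
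that \eqref{eq:lift} holds with $q$ in place of $x$.

By \eqref{eq:p} we have $w\Sigma_0\subset\Phi^+$. The root spaces of $\Sigma_0$
span a Borel-stable subspace $\mathfrak i$ of the nilradical $\mathfrak n$. The
condition $\mathrm{Ad}(g)\mathfrak i\subset\mathfrak n$ defines a closed union
of Bruhat cells. Hence $v\Sigma_0\subset\Phi^+$ for all $v\leq w$. Take a
reduced word $w=s_m\cdots s_1$, and put
$\Sigma_t=\Sigma_{t-1}\cup s_t\Sigma_{t-1}$. All these sets lie in $\Phi^+$, so
Lemma \ref{lem:dl} gives $T_{s_m}\cdots T_{s_1}\theta\in M_{\Sigma_m}\subset M$.
The restriction of this field is $w\omega_{L'}$, a nonzero multiple of
$\omega_L$.

Each step transports \eqref{eq:lift}. For the simple root of $s_t$, this holds
because its window is $[1-\kappa,\kappa]$. For any other positive root $\beta$,
the normal component of $T_{s_t}\theta-s_t\theta$ has $\nu_\beta\geq2\kappa$,
owing to the factor $z$.
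\end{proof}

\begin{lemma}\label{lem:point}
If $\Phi$ has type $A$ or $D$, then a point $p$ as in \eqref{eq:p} exists for
every block and every position.
\end{lemma}

\begin{proof}
In type $A$, the position prescribes, up to a common constant, a decreasing
sequence of coordinates with range at most $n$. Extend it to a weakly
decreasing sequence with the same range.

In type $D$, the positive roots are $e_i\pm e_j$ with $i<j$. Let $J$ be the set
of indices occurring in $L$. It suffices to find $(p_j)_{j\in J}$ which
restricts to $x$ on $L$, satisfies \eqref{eq:p} for the roots supported on $J$,
and has $-2<2p_j<n+2$. Indeed, for $i\notin J$ we can then put
\[
p_i=\varepsilon+\max\bigl(\{0\}\cup\{p_j-1\mid j\in J,\ j>i\}\bigr)
\]
with $\varepsilon>0$ small. For coordinate subsystems $D_3$ and for blocks of
rank $4$ we have $n=3$, and we take $(2,1,0)$ and $(2,1,1,0)$.

Any other block has the form $\{u_a-u_b\mid0\leq a<b\leq r\}$, where the $u_a$
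are signed basis vectors with distinct indices. They decrease with respect to a
functional for which $e_1>\dots>e_\ell>0$. We look for $u_a(p)=t-x_a$, where
the integers $0=x_0<\dots<x_r\leq n$ are given by the position. For $a\leq b$
put $s_{ab}=x_a+x_b$, and let $\epsilon=1$ if $a=b$ and $\epsilon=0$ otherwise.
The requirements are
\[
2t\in\begin{cases}
(s_{ab}-1-\epsilon,\ s_{ab}+n+1+\epsilon)&\text{if }u_a+u_b>0,\\
(s_{ab}-n-1-\epsilon,\ s_{ab}+1+\epsilon)&\text{if }u_a+u_b<0.
\end{cases}
\]
It is enough that these intervals meet pairwise. We have
$1-\epsilon\leq s_{ab}\leq2n-1+\epsilon$, so two intervals of the same kind
meet because $2n-2<n+2$. If $u_c+u_d>0>u_a+u_b$, then $c<a$ or $d<b$. In both
cases $-2n\leq s_{cd}-s_{ab}\leq n-2<2$, so these two intervals meet as well.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\Phi$ have type $A$ or $D$ and rank $\ell\geq2$. If
$\oM\subset\tG^\sat$, then $\tG\subset\oM$.
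\end{proposition}

\begin{proof}
The fields $\omega_L\in X_0$ generate $X_0$. By Lemmas \ref{lem:lift} and
\ref{lem:point}, every homogeneous element of $X_0$ is therefore the
restriction of a homogeneous $\theta\in M$ with
\begin{equation}\label{eq:mild}
\nu_\alpha(\theta_\alpha)\geq2\kappa-1\qquad\text{for all }\alpha\in\Phi^+.
\end{equation}

Let $\rk L<n$, and let $\theta,\theta'$ be lifts of $\omega_L$ at positions
$x,x'$. Then $\eta=(\theta-\theta')/z$ lies in $M$ and has reduced degree at
least $-n$. By \eqref{eq:sat}, $\bar\eta\in\tG$. By \eqref{eq:lift} and
\eqref{eq:res},
\[
\bar\eta-\partial_{x'-x}\omega_L\in\tG\cap P(2\kappa-1)=X_0.
\]
The differences $x'-x$ span $\spn L$. Together with Lemma \ref{lem:perp}, this
gives $X_1\subset\oM$, which completes the proof for $n\leq2$.

Let $n=3$, and let $\theta_j$ be a lift of $\omega_\alpha$ at $j\alpha/2$ for
$j=1,2,3$. By the previous step, the restriction of
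$(\theta_1-2\theta_2+\theta_3)/z$ lies in $X_0$. Write it as $\bar\theta$,
where $\theta$ satisfies \eqref{eq:mild}. Then
$\xi=(\theta_1-2\theta_2+\theta_3-z\theta)/z^2$ lies in $M$ and has reduced
degree $-3$. Taking the second difference of $f^\circ$ in \eqref{eq:lift}, we
obtain
\[
\bar\xi-\partial_{\alpha/2}^2\omega_\alpha\in\tG\cap P(2\kappa-2)=X_1.
\]
Hence the remaining generators $\partial_\alpha^2\omega_\alpha$ lie in $\oM$.
\end{proof}

\subsection{Fields of low degree}

\begin{proposition}\label{prop:vanishA}
If $\Phi=A_\ell$, then $M_j=0$ for $j<-n$.
\end{proposition}

\begin{proof}
Put $a=1-k$, $b=n+k$ and $z=1$. The hyperplanes are $x_i-x_j=c$, with
$0\leq i<j\leq\ell$ and $a\leq c\leq b$.

Suppose first that $M=D^{n,k}$. We must show that a field $\theta$ of degree at
most $\ell b-a$ is zero. Let $x$ be a lattice point of the simplex
\begin{equation}\label{eq:simplex}
x_{i-1}-x_i\leq b\quad(1\leq i\leq\ell),\qquad x_0-x_\ell\geq a.
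\end{equation}
For $i<j$, write $i\succ j$ if $x_i-x_j>b$, and $j\succ i$ if $x_i-x_j<a$. This
is a partial order, since $0\leq1-a<b+1$. Its incomparable pairs correspond to
the hyperplanes through $x$. If the incomparability graph were disconnected,
the indices would split into two nonempty sets $I\succ J$. The cycle
$0,1,\dots,\ell,0$ would then have a step from $I$ to $J$, contradicting
\eqref{eq:simplex}. So $x$ is a vertex of the arrangement, and $\theta(x)=0$.
Since \eqref{eq:simplex} is a unimodular simplex dilated by $\ell b-a$, it
follows that $\theta=0$.

Suppose next that $M=(D^{n,k})^*$, and let $\omega=\sum\omega_idx_i\neq0$ be an
element of $M$. The arrangement is preserved by
$(x_0,\dots,x_\ell)\mapsto(x_\ell+a+b,x_0,\dots,x_{\ell-1})$, so we may assume
$\omega_0\neq0$. In the coordinates $y_j=x_0-x_j$, the poles of $\omega_0$ are
simple and lie along $y_j=c$. Hence there is a unique expansion
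\[
\omega_0=\sum_{J,c}\frac{g_{J,c}}{\prod_{j\in J}(y_j-c_j)},
\]
where $g_{J,c}$ is a polynomial in the $y_j$ with $j\notin J$. If $i<j$ and
$c_j-c_i<a$, the flat $\{y_i=c_i,\ y_j=c_j\}$ lies on only two hyperplanes, so
the double residue of $\omega_0$ there vanishes. Therefore, for fixed $J$ of
size $r\geq1$, the points $c$ that occur lie in a unimodular simplex dilated by
$b-ra$. Such points can be interpolated by polynomials of degree at most
$b-ra$. So if $J$ occurs, some moment $\sum_cg_{J,c}\,c^e$ with
$|e|\leq b-ra$ is nonzero. It is the coefficient of
$\prod_{j\in J}y_j^{-1-e_j}$ in the part of the expansion at infinity that is
polynomial in the other variables. Hence
\[
\deg\omega\geq-r-(b-ra)=-n-(r+1)k\geq-n-kh.
\]
If only $J=\emptyset$ occurs, then $\deg\omega\geq0$.
\end{proof}

\begin{proposition}\label{prop:vanishD}
Let $\Phi=D_4$ and $n=3$. If $\oM\subset\tG^\sat$, then $\oM\subset\tG$.
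\end{proposition}

\begin{proof}
By \eqref{eq:socle}, \eqref{eq:sat} and Proposition \ref{prop:betti}, the space
$(\tG^\sat/\tG)_{-4}$ has dimension $\gamma_3-1=3$. As
$\tG_{-4}=\bC\sigma\zeta$, the space $\tG^\sat_{-4}$ has dimension $4$. Lemma
\ref{lem:block} (1) and conjugation give $\fm\cdot\alpha\zeta\subset N_3$ for
every root $\alpha$. Therefore $\tG^\sat_{-4}=S_1\zeta$.

Let $p$ be the position of the block of rank $4$, and let $\zeta_p\in F(p)$ be
a homogeneous field restricting to $\zeta$. Then
$\eta=(\sigma-\kappa z)\zeta_p$ lies in $M_{-4}$. Take a basis $(\theta_i)$ of
$M_{-4}$, and write $\bar\theta_i=y_i\zeta$. The field
$\sigma\theta_i-y_i\eta$ restricts to zero, so it equals
$z\sum_jC_{ij}\theta_j$ for a constant matrix $C$. Inverting $\sigma-zC$, we
get $\theta_i=g_i\zeta_p$, where $g_i$ is a rational function of degree one
with poles only along hyperplanes $\sigma=cz$.

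By Lemma \ref{lem:zeta}, neither the tangential component of $\zeta_p$ nor
$(\zeta_p)_\sigma/f^\circ(\sigma)$ vanishes along any such hyperplane. The
first fact shows that $g_i$ is a linear form. The second shows that
\[
\frac{g_i\,f^\circ(\sigma)}{f_{4-\kappa,\kappa}(\sigma)}
=\frac{g_i\,f_{1-\kappa,3-\kappa}(\sigma)}{\sigma-\kappa z}
\]
has no pole. Since $\kappa\neq1$, this forces $g_i$ to be a multiple of
$\sigma-\kappa z$. Hence $M_{-4}=\bC\eta$, which also implies $M_j=0$ for
$j<-4$. Now apply \eqref{eq:sat}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:image}]
For $\ell=1$, both modules equal $P(2\kappa-n)$. Let $\ell\geq2$. By induction
and \eqref{eq:loc}, we have $\oM_\fp=\tG_\fp$ for all primes $\fp\neq\fm$. In
particular $\oM\subset\tG^\sat$. By Propositions \ref{prop:betti} and
\ref{prop:lambda}, $\pd\tG\leq4$ for $E_8$, and $\pd\tG\leq n$ for all other
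types.

Thus $\pd\tG\leq\ell-2$, and so $\oM\subset\tG$, except possibly in type $A$
and for $D_4$ with $n=3$. In these cases the same inclusion follows from
\eqref{eq:sat} and Propositions \ref{prop:vanishA} and \ref{prop:vanishD}. In
types $A$ and $D$, Proposition \ref{prop:lower} gives the opposite inclusion.

In type $E$, the module $\tG$ has depth at least $3$, and $\tG/\oM$ has finite
length. Hence $H^1_\fm(\oM)=\tG/\oM$ and $H^2_\fm(\oM)=0$. Write $H^i$ for
local cohomology at the homogeneous maximal ideal of $R$. Since $M$ is
reflexive, $H^1(M)=0$ and $H^2(M)$ has finite length. Multiplication by $z$ on
$M$ gives an exact sequence
\[
0\to\tG/\oM\to H^2(M)\xrightarrow{\ z\ }H^2(M)\to0.
\]
Comparing lengths gives $\oM=\tG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $z$ is a nonzerodivisor on $M$, we have $\Tor^R_i(M,\bC)=\Tor_i(\oM)$. So
(i), (ii) and (iii) follow from Theorem \ref{thm:image} and Proposition
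\ref{prop:betti}.

By Proposition \ref{prop:lambda}, $\pd E=4$ for $E_8$ with $n=3$, and
$\pd E\leq n$ in all other cases. Reflexivity gives $\pd E\leq\ell-1$. Finally,
Table \ref{tab} shows that $\beta_{i,i-n}>0$ for $i=\min(\ell-1,n)$.
\end{proof}

\begin{example}
For $E_8$ and $n=2$, the resolution is
\[
0\to R^{1008}\to R(1)^{2240}\to R(2)^{1240}\to E\to0.
\]
For $n=3$ in types $D$ and $E$, both $\beta_{0,-4}=t_4$ and $\beta_{3,0}$ are
positive, so the resolution is not linear. For $D_4$, Lemma \ref{lem:boundary}
gives $\lambda_i=0$ for $i\geq1$, and the resolution is
\[
0\to R^3\to R(1)^{32}\to R(2)^{78}\to R(3)^{52}\oplus R(4)\to E\to0.
\]
\end{example}

\end{document}
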